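\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Locally Optimal Clusterings in the Plane Are Hard to Find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The swap heuristic improves a set of cluster centers by exchanging one center
for another input point until no such exchange helps. It is a standard method
for discrete $k$-means, $k$-medoids, and facility location.

Brauer (CIAC, 2017) proved that finding a local optimum of this heuristic is
PLS-complete. The dimension of his instances grows with the number of points,
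and he left the case of constant dimension open.

We settle this case. For discrete $k$-means, the problem is PLS-complete for
distinct, unweighted points in the plane. For $k$-medoids and for facility
location with a uniform opening cost, it is PLS-hard in the Euclidean plane.
For all three objectives we also construct planar instances on which the
heuristic makes $2^{n^{\Omega(1)}}$ moves under every pivot rule. On the line,
all three problems are solvable in polynomial time.
\end{abstract}

\section{Introduction}

Choosing a few centers that are close to a given set of points is a basic task
in data analysis and operations research. The usual objectives are the sum of
the distances from the points to their nearest centers, and the sum of the
squares of these distances. When the $k$ centers must be input points, the
resulting problems are known as \emph{$k$-medoids} and \emph{discrete
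$k$-means}. In \emph{facility location}, the number of centers is free but each
center has a price. A natural algorithm for all three problems is the
\emph{swap heuristic}, which changes one center at a time as long as the
objective decreases. It is the main phase of the PAM algorithm for
$k$-medoids~\cite{KR90}.

The quality of its local optima is well understood. They are within a constant
factor of the optimum~\cite{Arya04,Kanungo04}. In fixed dimension, exchanging a
sufficiently large constant number of centers at a time brings the factor
arbitrarily close to $1$~\cite{CKM19,FRS19}. To obtain polynomial running time,
however, these algorithms stop once the improvements become small. They need
not reach a local optimum.

The difficulty of reaching one is captured by the class PLS of Johnson,
Papadimitriou, and Yannakakis~\cite{JPY88}. Brauer~\cite{Brauer17} proved that
the swap heuristic gives PLS-complete problems for weighted metric facility
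location and weighted discrete $k$-means. He later removed the
weights~\cite{Brauer17b}. Both reductions need unbounded dimension, and the
second paper includes a lower bound on the dimension required to embed its
instances. A related hardness result for Hartigan's method, by Manthey,
Morawietz, van Rhijn, and Sommer~\cite{MMRS24}, also uses unbounded dimension.
Brauer's work leaves the following question open.

\begin{question}[\cite{Brauer17}]\label{question}
Is finding a local optimum of the swap heuristic for discrete $k$-means
PLS-complete in some constant dimension?
\end{question}

For a different heuristic, Lloyd's algorithm, exponentially long executions in
the plane are known~\cite{Vattani11}. Such examples do not exclude finding a
local optimum by other means. A hardness proof in the plane has two further
obstacles to overcome. A center interacts only with centers near its Voronoi
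cell, so information has to travel along wires, and these wires have to cross.
Moreover, a wire that behaves well in a global optimum may get stuck in a local
one.

\subsection{Our Contributions}

We answer Question~\ref{question} affirmatively, already for distinct unweighted
points in the plane (Theorem~\ref{thm:hard}). The proof applies to every fixed
positive integer power of the Euclidean distance, and to facility location. It
also gives planar instances and initial solutions from which \emph{every}
sequence of improving moves to a local optimum has length $2^{n^{\Omega(1)}}$
(Theorem~\ref{thm:long}).

We start from a degenerate point set in which exponentially many solutions have
the same cost, and displace the points slightly. The first-order change of the
cost is a quadratic function of binary variables. A center can store two such
variables, because its displacement has two coordinates; this is how wires
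cross. To keep the wires from getting stuck, a Boolean circuit of very small
weight looks for an improvement and steers the wires so that it can be carried
out.

Several ingredients have been used before. Aloupis et al.~\cite{Aloupis24}
break the ties of a degenerate point set by displacements of widely different
sizes, in order to prescribe its longest path or cycle. Forcing one center per
variable by heavy points, and representing a constraint by one more point,
follows Brauer~\cite{Brauer17}. Evaluating a circuit with geometrically
decreasing weights, and letting a small weight decide between two balanced large
ones, are standard in work on local Max-Cut~\cite{ET11,SY91}. Our layout is the
usual two-layer channel routing from VLSI design.

In Section~\ref{sec:grid} we reduce local Max-Cut to a problem on a two-layer
grid. In Section~\ref{sec:plane} we realize that problem by points in the plane.
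Section~\ref{sec:long} gives the long sequences of moves, and
Section~\ref{sec:more} treats larger neighborhoods and the limits of the result.

\subsection{Preliminaries}

Fix an integer $q\ge1$. We write $|v|$ for the Euclidean length of a vector $v$.
For a finite set $P\subset\mathbb Z^2$ and a nonempty set $C\subseteq P$ of
\emph{centers}, let
\[
  \cost(C)=\sum_{p\in P}\min_{c\in C}|p-c|^q .
\]
In \emph{$k$-clustering}, we are given $P$ and $k$, and we minimize $\cost(C)$
subject to $|C|=k$. A \emph{move} is a swap, which replaces one center by a
point of $P\setminus C$. The cases $q=1$ and $q=2$ are $k$-medoids and discrete
$k$-means. In \emph{facility location}, we are given $P$ and an integer $f>0$,
and we minimize $f|C|+\cost(C)$. Here a move swaps, adds, or deletes one center.
A solution is a \emph{local optimum} if no move decreases the objective. All
numbers are given in binary.

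A \emph{spin} is a variable with values in $\{-1,+1\}$. Let $G=(V,E)$ be a graph
with integer edge weights $w_e$, possibly negative. A \emph{cut} $\sigma$
assigns a spin $\sigma_v$ to each vertex. Let
\[
  U(\sigma)=\sum_{uv\in E:\ \sigma_u=\sigma_v}w_{uv}.
\]
Flipping one spin is \emph{improving} if it decreases $U$, and a cut with no
improving flip is \emph{locally optimal}. We call $G$ \emph{tie-free} if every
flip in every cut changes $U$.

Sch\"affer and Yannakakis~\cite{SY91} proved that finding a locally optimal cut
is PLS-complete. Thus a problem is \emph{PLS-hard} if we can map $G$ to an
instance of it, and map every local optimum of that instance to a locally
optimal cut of $G$, both in polynomial time. For even $q$ our objectives are
integers computable in polynomial time, so both problems belong to PLS. For odd
$q$, comparing two solutions involves sums of square roots, and we do not claim
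membership.

We use the following estimate for the effect of a small displacement.

\begin{lemma}\label{lem:expand}
Let $u$ be a unit vector, let $r>0$, and let $|v|\le r/2$. Then
$0\le |ru+v|-(r+\ip uv)\le |v|^2/r$.
\end{lemma}
\begin{proof}
Put $A=r+\ip uv\ge r/2$. Then $A^2\le|ru+v|^2\le A^2+|v|^2$, and
$\sqrt{A^2+|v|^2}\le A+|v|^2/(2A)$.
\end{proof}

\section{Local Optima on a Two-Layer Grid}\label{sec:grid}

In this section we move local Max-Cut to a grid. A \emph{board} is a rectangular
array of cells $(i,j)$, with columns $i=1,2,\dots$ and rows $j=0,1,\dots$, where
row $0$ is at the top. Every cell has an \emph{$x$-slot}, and every cell outside
row $0$ also has a \emph{$y$-slot}. Each slot holds a spin. Different slots hold
different spins, except that the two slots of one cell may hold the same spin;
such a cell is a \emph{joint}. The spins in row $0$ are \emph{terminals}. The
columns are divided into \emph{blocks} of $b$ consecutive columns, where $b$ is
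even. Each block has one additional spin, its \emph{hub}.

An \emph{energy} on the board is an integer-valued polynomial $\Phi$ of degree
two in the spins, each of whose quadratic terms has one of the following forms,
with $J>0$:
\begin{itemize}
\item[(A)] $-Jss'$, where $s$ and $s'$ lie in the $x$-slots, or in the
$y$-slots, of two cells that share a side;
\item[(B)] $\pm Jhs$, where $h$ is a hub and $s$ is a terminal in its block.
\end{itemize}
We require that each terminal occur in at most one term of type (B). The linear
terms are arbitrary. A \emph{step} assigns new values to the spins of one cell,
or to one hub.

\begin{lemma}\label{lem:board}
Given $G$, we can construct in polynomial time a board and an energy $\Phi$,
with a hub $\sigma_v$ for every $v\in V$, such that the following hold.
\begin{itemize}
\item[$(i)$] If no flip of a single spin decreases $\Phi$, then $\sigma$ is a
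locally optimal cut.
\item[$(ii)$] If $G$ is tie-free, then every cut extends to an assignment of all
spins with this property: in every sequence of steps that starts there and never
increases $\Phi$, each change of $\sigma$ is an improving flip.
\end{itemize}
\end{lemma}

\paragraph{Overview.}
We replace each edge of $G$ by two long paths of spins. One of the two paths
necessarily contains a violated link, and this violation can slide along its
path for free. A vertex feels the true gain of a flip when the violations of all
its edges are next to it. A circuit finds a vertex with an improving flip and
pushes these violations towards it.

\subsection{The Construction}

Number the vertices of $G$. For a cut $\sigma$, let $v^*$ be the first vertex
whose flip is improving; if there is none, let $v^*$ be the first vertex. For
every edge $e=uv$ with $u<v$ and every $\kappa\in\{-1,+1\}$, define
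\[
 d_{e,\kappa}(\sigma)=
 \begin{cases}\kappa\sigma_v&\text{if }v^*=u,\\ \sigma_u&\text{otherwise.}\end{cases}
\]
These values are computable in polynomial time. Hence we can construct a circuit
of two-input NAND gates, with inputs $\sigma_v$, that has an output gate for each
$d_{e,\kappa}$. We read $+1$ as true. The hubs of the board are the inputs and
the gates, and the blocks of the inputs appear in the order of the vertices.

A \emph{comb} is specified by a row $j\ge1$ and at least two columns. For each
of its columns $i$, it occupies the $x$-slots of $(i,0),\dots,(i,j)$, and
$(i,j)$ is a joint. It also occupies the $y$-slots of row $j$ from its leftmost
to its rightmost column. The spins of a comb form a tree in the obvious way.
Combs with different rows and disjoint sets of columns occupy disjoint slots,
even when they cross. We use three kinds of combs.
\begin{itemize}
\item For each input of each gate, a \emph{wire} has one column in the block of
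that gate and one in the block of the hub that supplies the input.
\item For each edge $e=uv$ with $u<v$ and each $\kappa$, the \emph{track}
$T_{e,\kappa}$ has a column $i$ in the block of $\sigma_u$, a column $i'$ in the
block of $\sigma_v$, and a row $j$.
\item The \emph{rail} of this track has row $j+1$, columns $i-1$ and $i'+1$, and
a third column in the block of the output gate for $d_{e,\kappa}$.
\end{itemize}
With polynomially many rows and a polynomial block width, we can give every comb
its own row and its own columns. Unused slots hold spins that do not occur in
$\Phi$. The rail runs along the outside of its track. Thus for every track spin
$s$ we can fix a rail spin $\bar s$ that lies in an adjacent cell, in a slot of
the same kind.

The energy has a light part $\Phi_0$ and a heavy part $\Phi_1$. To define the
light part, call the gates and the spins of wires and rails \emph{followers}.
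Direct each wire and each rail away from the hub that supplies its value. For a
spin $g$ of a wire or rail, let $\varphi_g$ be its predecessor; the predecessor
of the first spin is that hub. For a gate $g$, let $\varphi_g=1-s-s'$, where $s$
and $s'$ are the last spins of its two input wires. In both cases $\varphi_g$ is
an odd integer, $|\varphi_g|\le3$, and the sign of $\varphi_g$ is the value that
$g$ should have. List the followers as $g_1,\dots,g_\nu$, each after those on
which it depends. Let $t$ be the number of track spins, put
$\lambda_l=(t+1)2^{\nu-l}$, and define
\[
 \Phi_0=-\sum_{l=1}^{\nu}\lambda_l\,g_l\,\varphi_{g_l}
        -\sum_{\text{track spins }s}s\,\bar s .
\]

Next, extend $T_{e,\kappa}$ by its two hubs to a path from $\sigma_u$ to
$\sigma_v$, and call the edges of this path \emph{links}. The last link has sign
$\kappa$, and all others have sign $+1$. A link $ss'$ is \emph{violated} if the
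product $ss'$ differs from its sign. Put $W=\sum_e|w_e|$ and $B=2W+1$. The links
of $T_{e,+1}$ have weight $B$, and those of $T_{e,-1}$ have weight $B+w_e$. Let
$\Phi_1$ be the total weight of the violated links. Finally, let
\[
 \Phi=M\Phi_1+\Phi_0,\qquad M=1+2\Bigl(t+3\sum_l\lambda_l\Bigr).
\]
A link of weight $w$ and sign $\kappa$ contributes $w(1-\kappa ss')/2$ to
$\Phi_1$. So all quadratic terms of $\Phi$ are of type (A) or (B), and each
terminal occurs in at most one term of type (B). The coefficients have
polynomially many bits. Any two values of $\Phi_0$ differ by less than $M$, and
therefore
\begin{equation}\label{eq:heavy}
 \text{of two assignments, one with strictly smaller $\Phi_1$ has strictly smaller $\Phi$.}
\end{equation}

\subsection{The Analysis}

Call an edge of $G$ \emph{tidy} if its two tracks together have exactly one
violated link.

\begin{lemma}\label{lem:tidy}
A tidy edge $e=uv$ contributes $B+w_e$ to $\Phi_1$ if $\sigma_u=\sigma_v$, and
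$B$ otherwise. An edge that is not tidy contributes at least $2(B-W)$ more than
this.
\end{lemma}
\begin{proof}
Multiplying along the path shows that $T_{e,\kappa}$ has an odd number of
violated links exactly when $\kappa\sigma_u\sigma_v=-1$. This holds for one of
the two tracks: for $T_{e,-1}$ if $\sigma_u=\sigma_v$, and for $T_{e,+1}$
otherwise. An edge that is not tidy has at least two further violated links,
each of weight at least $B-W$.
\end{proof}

\begin{lemma}\label{lem:follow}
If no flip of a single spin decreases $\Phi$, then every spin of the rail of
$T_{e,\kappa}$ equals $d_{e,\kappa}(\sigma)$.
\end{lemma}
\begin{proof}
Suppose that $g_l$ differs from the sign of $\varphi_{g_l}$, and flip it. Its own
term decreases by at least $2\lambda_l$. The other terms of $\Phi_0$ increase by
at most $2\sum_{l'>l}\lambda_{l'}+2t=2\lambda_l-2$, and $\Phi_1$ does not change.
This is a contradiction. Hence every follower has the correct value given its
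predecessors, and the circuit is evaluated correctly.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:board}]
For $(i)$, suppose that no single flip decreases $\Phi$, but that $\sigma$ is not
locally optimal. Then the flip of $v^*$ is improving. Consider a track
$T_{e,\kappa}$ of an edge at $v^*$, and put $d=d_{e,\kappa}(\sigma)$. We claim
that all spins of this track equal $d$.

Otherwise, walk along the track towards $v^*$, and let $s$ be the first track
spin that differs from $d$. The link just before $s$ is violated; if this link is
incident to a hub, that follows from the definition of $d$. Flipping $s$ repairs
this link, and at worst violates the next one, which has the same weight. Thus
$\Phi_1$ does not increase. By Lemma~\ref{lem:follow} we have $\bar s=d$, so
$\Phi_0$ decreases by $2$. This contradiction proves the claim.

Consequently, on the tracks of the edges at $v^*$, only links incident to
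$\sigma_{v^*}$ can be violated. Each such edge has two of these links and an odd
number of violations. It is therefore tidy both before and after we flip
$\sigma_{v^*}$. By Lemma~\ref{lem:tidy}, this flip changes $\Phi_1$ by the same
amount as $U$. By~\eqref{eq:heavy} it decreases $\Phi$, a contradiction.

For $(ii)$, set all spins on the two tracks of each edge $uv$, $u<v$, to
$\sigma_u$, and set the remaining spins arbitrarily. Then all edges are tidy.
Whenever all edges are tidy,
\[
 \Phi_1=B|E|+U(\sigma)\le B|E|+W.
\]
In every other assignment, $\Phi_1\ge B|E|-W+2(B-W)>B|E|+W$.
By~\eqref{eq:heavy}, a step that does not increase $\Phi$ does not increase
$\Phi_1$. So all edges stay tidy, and $U$ never increases. A step changes at most
one spin of $\sigma$, and since $G$ is tie-free, such a change decreases $U$.
\end{proof}

\section{Local Optima in the Plane}\label{sec:plane}

We now turn a board into a point set and prove our main result.

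\begin{theorem}\label{thm:hard}
For every fixed integer $q\ge1$, finding a local optimum of $k$-clustering or of
facility location is PLS-hard for distinct unweighted points in $\mathbb Z^2$.
For even $q$, and in particular for discrete $k$-means, it is PLS-complete.
\end{theorem}

Section~\ref{sec:overview} outlines the point set and Section~\ref{sec:details}
constructs it. Its local optima are analyzed in Section~\ref{sec:optima}.

\subsection{The Point Set: An Overview}\label{sec:overview}

Each cell and each hub is represented by a location $z$, called a \emph{site}.
Each state of its spins is represented by a vector $D$, its
\emph{displacement}. We put many points, called \emph{anchors}, at each of the
positions $z+\eta D$, where $\eta>0$ is tiny. The anchors force every local
optimum to have one center at each site, so the centers describe an assignment of
the spins. For $\eta=0$ all these solutions would have the same cost.

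The other points are called \emph{clients}. A client that is almost equidistant
from two sites pays the minimum of two nearly linear functions of their
displacements. This produces one quadratic term of $\Phi$. Clients close to a
single site correct the linear terms. In the end the cost is a constant plus a
positive multiple of $\eta\Phi$, up to an error of order $\eta^2$.

\subsection{The Point Set: Details}\label{sec:details}

Fix a board and an energy $\Phi$. Let $J_{\max}\ge1$ be an integer that bounds the
absolute values of the coefficients, and put $\mu=1/(4J_{\max})$. We first use
real coordinates, and choose $\eta$ last. We write $O^*(\epsilon)$ for a quantity
whose absolute value is at most $\epsilon$ times a fixed polynomial in the size of
the board. This polynomial depends neither on $\eta$ nor on the coefficients
of~$\Phi$.

\paragraph{Sites.}
The site of cell $(i,j)$ is $(2i,-2j)$. Its displacement is
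\[
 D=\bigl((-1)^j\alpha,\ (-1)^i\beta\bigr).
\]
For $j\ge1$, the numbers $\alpha$ and $\beta$ are defined by $\alpha+\beta=x$ and
$\alpha-\beta=y$, where $x$ and $y$ are the spins in the two slots. For a terminal
$x$, let $\gamma\in\{-1,+1\}$ be the sign of its term of type (B), or $+1$ if it
has none. In this case we define $\alpha$ and $\beta$ by $\alpha+\beta=x$ and
$(-1)^i\beta=\gamma x$.

The site of a hub $h$ lies at height $H=2b$ above the midpoint of the row-$0$
sites of its block. Its first coordinate is odd, since $b$ is even. Its
displacement is $D=(0,-h)$.

Let $k$ be the number of sites. Any two sites are at distance at least $2$, and
always $|D|<3$. The possible displacements of a site are either two opposite
vectors or the four vertices of a square. Every spin is a linear function of the
displacement of its site, with coefficients in $\{0,\pm1\}$.

\begin{lemma}\label{lem:meet}
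Consider a quadratic term of $\Phi$, and let $z$ and $z'$ be the sites of its two
spins, with displacements $D$ and $D'$. There is a point $m=z+ru=z'+ru'$, where
$1\le r\le H$ and $u,u'$ are unit vectors, such that the following hold.
\begin{itemize}
\item[$(i)$] We have $\ip uD=a\rho$ and $\ip{u'}{D'}=a'\rho'$, where
$a,a'\in[\frac12,1]$ are constants, $\rho$ and $\rho'$ are the two spins up to
fixed signs, and the term equals $J\rho\rho'$ with $J>0$.
\item[$(ii)$] We have $|\det(u,u')|\ge1/H$.
\item[$(iii)$] Every other site is $m+ru$, or is $m+ru'$, or has squared distance
at least $r^2+4$ from $m$.
\end{itemize}
\end{lemma}
\begin{proof}
First consider a term of type (A), and let $z$ be the site of cell $(i,j)$. The
axis-parallel squares of side $2$ centered at $z$ and $z'$ have two common corners.
For such a corner $m=z+(e_1,e_2)$, where $e_1,e_2\in\{-1,+1\}$, we have
$r=\sqrt2$ and
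\[
 \ip uD=\frac{e_1(-1)^j}{\sqrt2}\,\bigl(\alpha+e_1e_2(-1)^{i+j}\beta\bigr).
\]
The product $e_1e_2$ has opposite signs at the two corners. So we can choose the
corner for which the expression in parentheses is the spin, $x$ or $y$, that occurs
in the term. Now evaluate the same formula at $z'$. For a horizontal neighbor, $e_1$
and $(-1)^i$ change sign. For a vertical neighbor, $e_2$ and $(-1)^j$ change sign. In
both cases $e_1e_2(-1)^{i+j}$ is unchanged, whereas $e_1(-1)^j$ changes sign. Hence we
obtain the same slot with the opposite sign, which proves $(i)$ with
$a=a'=1/\sqrt2$. The vectors $u$ and $u'$ are orthogonal. The other cells at this
corner, if present, have sites $m+ru$ and $m+ru'$. All remaining sites are at
distance at least $3$ from~$m$.

Now consider a term $\gamma Jhx$ of type (B). Let $z$ be the site of the hub and
$z'=(2i,0)$ that of the terminal. Their horizontal distance $\Delta$ satisfies
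$1\le\Delta\le b-1$. Take
\[
 m=(2i,r),\qquad r=\frac{H^2+\Delta^2}{2H}.
\]
Both sites are at distance $r$ from $m$. We have $u'=(0,1)$, and so
$\ip{u'}{D'}=\gamma x$. Also $\ip uD=ah$, where
$a=(H^2-\Delta^2)/(H^2+\Delta^2)\in[\frac35,1]$. This proves $(i)$, and
$|\det(u,u')|=\Delta/r$ proves $(ii)$. The site of any other cell has squared
distance at least $r^2+4$ from $m$. So does the site of any other hub, since its
horizontal distance from $m$ is at least $2b-\Delta\ge\Delta+2$.
\end{proof}

\paragraph{Clients for the quadratic terms.}
For each quadratic term, in the notation of Lemma~\ref{lem:meet}, put
$\delta=4\mu J/(qr^{q-1})\in(0,1]$. Place a client at $m+\eta\xi$, where $\xi$ is
the solution of
\[
 \ip u\xi=-10-a,\qquad \ip{u'}\xi=-10+a'-\delta .
\]
By Lemma~\ref{lem:meet}$(ii)$, we have $|\xi|=O^*(1)$.

\begin{lemma}\label{lem:couple}
Suppose that the centers are the points $z+\eta D$ given by an assignment of the
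spins, one for each site. If $\eta$ is smaller than a suitable inverse polynomial,
then the cost of the client above is
\[
 r^q+\eta\bigl(\mu J\rho\rho'+L(\rho,\rho')\bigr)+O^*(\eta^2),
\]
where $L$ is a fixed affine function with coefficients $O^*(1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:expand}, the distances from the client to the centers at $z$ and
$z'$ are $r+\eta F$ and $r+\eta F'$, up to $O^*(\eta^2)$, where
\[
 F=\ip u{\xi-D}=-10-a(1+\rho),\qquad
 F'=\ip{u'}{\xi-D'}=-10-\delta+a'(1-\rho').
\]
For a site $m+ru$ or $m+ru'$, the corresponding coefficient of $\eta$ is at least
$9-3>0$. Every other site is at distance at least $\sqrt{r^2+4}\ge r+1/H$ from $m$.
Thus the nearest center is at $z$ or at $z'$.

If $\rho=1$, then $F\le-11\le F'$. If $\rho=\rho'=-1$, then $F=-10\le F'$. If
$\rho=-1$ and $\rho'=1$, then $F'=F-\delta$. Therefore
\[
 \min\{F,F'\}=F-\frac\delta4(1-\rho)(1+\rho'),
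\]
which is $\frac\delta4\rho\rho'$ plus an affine function. Taking the $q$-th power
multiplies the coefficient of $\eta$ by $qr^{q-1}$, and
$qr^{q-1}\delta/4=\mu J$.
\end{proof}

\paragraph{Clients for the linear terms.}
Add up the coefficients of $\eta$ in Lemma~\ref{lem:couple} over all quadratic
terms, and subtract the sum from $\mu\Phi$. The result is an affine function of the
spins. We can write it as a constant plus $\sum_z\ip{v_z}{D_z}$, where $D_z$ is the
displacement of the site $z$, and $v_z$ is a fixed vector of length $O^*(1)$.

A client at $z+u/2$, for a unit vector $u$, is served by the center at $z$. By
Lemma~\ref{lem:expand}, its cost is
\[
 2^{-q}-\eta\,q\,2^{1-q}\ip u{D_z}+O^*(\eta^2).
\]
So it suffices to write $(c_1,c_2)=-2^{q-1}v_z/q$ as a sum of unit vectors, and to
place one client for each of them. Choose a positive integer $K=O^*(1)$ with
$K\ge|c_1|,|c_2|$, and put $\theta_l=c_l/(2K)$. We take $K$ copies of each of the
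four vectors
\[
 \Bigl(\theta_1,\ \pm\sqrt{1-\theta_1^2}\Bigr),\qquad
 \Bigl(\pm\sqrt{1-\theta_2^2},\ \theta_2\Bigr).
\]
With these clients, the total cost of all clients is
$\eta\mu\Phi+O^*(\eta^2)$ plus a number that does not depend on the assignment.

\paragraph{Anchors and rounding.}
Let $n_0$ be the number of clients. Let $R=O^*(1)$ be an integer that bounds the
diameter of the construction for all small $\eta$. Put
\[
 \Gamma=n_0R^q+1,\qquad N=2\cdot3^q\,\Gamma,\qquad f=\Gamma .
\]
For every site $z$ and each of its possible displacements $D$, place $N$ anchors at
$z+\eta D$. The total number $n$ of points is $O^*(1)$ and does not depend
on~$\eta$.

Now move the points, one at a time, to distinct points of the lattice
$\eta^2\mathbb Z^2$. Each point needs to move by at most $2n\eta^2$. Let $P$ be the
resulting set. Every anchor keeps its site and its state. A set of centers is
\emph{standard} if it consists of exactly one anchor of each site. A standard set $C$
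determines an assignment of the spins, whose energy we denote by $\Phi(C)$.

We choose $\eta$ to be a power of $\frac12$ that is smaller than $\mu$ by a
sufficiently large polynomial factor. Then each anchor is within $4\eta$ of its
site, and is at distance at least $\frac13$ from every point of $P$ that is not an
anchor of the same site.

\begin{lemma}\label{lem:order}
If $C$ and $C'$ are standard and $\Phi(C')<\Phi(C)$, then $\cost(C')<\cost(C)$.
\end{lemma}
\begin{proof}
In a standard set, every anchor is served by the center at its own site. Before
rounding, the total cost of the anchors of a site does not depend on its state,
because the possible displacements form a pair or a square. Rounding changes the cost
by $O^*(\eta^2)$. Hence
\[
 \cost(C)=c_0+\eta\mu\,\Phi(C)+O^*(\eta^2)
\]
for a number $c_0$ that does not depend on $C$. By the choice of $\eta$, the error
is less than $\eta\mu/2$ in absolute value. The claim follows because $\Phi$ is
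integer-valued.
\end{proof}

The number $\eta$ has polynomially many bits, and the formulas above can be
evaluated to precision $\eta^2$ in polynomial time. To obtain an instance in
$\mathbb Z^2$, multiply the coordinates by $\eta^{-2}$ and $f$ by $\eta^{-2q}$. This
does not change which moves are improving, so we continue to use the unscaled
instance.

\subsection{The Local Optima of the Point Set}\label{sec:optima}

\begin{lemma}\label{lem:standard}
The following hold both for $k$-clustering and for facility location on $P$.
\begin{itemize}
\item[$(i)$] Every local optimum is standard.
\item[$(ii)$] Every improving move from a standard set exchanges two anchors of the
same site.
\end{itemize}
\end{lemma}
\begin{proof}
Call a site \emph{vacant} if none of its anchors is a center. We first prove two
estimates for an arbitrary nonempty set $C$ of centers.

If a site is vacant, then adding one of its anchors decreases $\cost(C)$ by at least
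\[
 2N\bigl(3^{-q}-(8\eta)^q\bigr)\ge N3^{-q}=2\Gamma .
\]

If $|C|>k$, then some center can be deleted so that $\cost(C)$ increases by less
than $\Gamma$. To see this, mark for each site a center nearest to it, and delete an
unmarked center. The cost of the clients increases by at most $n_0R^q$. An anchor can
use the marked center of its site, which is at most $8\eta$ farther from it than its
nearest center was. So the cost of the anchors increases by $O^*(\eta)<1$.

We now prove $(i)$. In $k$-clustering, a set that is not standard has a vacant site.
Add an anchor of this site, and then delete a center as above. The new center is
marked, so the result is a swap, and it decreases the cost. In facility location,
recall that $f=\Gamma$. By the first estimate a local optimum has no vacant site,
and by the second it has at most $k$ centers. Hence it is standard.

For $(ii)$, note that a standard set $C$ has $\cost(C)<\Gamma$. So adding a center
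saves less than its price $f$. A set with a vacant site has cost at least
$2N3^{-q}=4\Gamma$. So a move that creates a vacant site is not improving, even if it
saves the price of one center. The only remaining moves are swaps within a site.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given $G$, construct the board of Lemma~\ref{lem:board} and then the point set $P$.
Let $C$ be a local optimum. By Lemma~\ref{lem:standard}$(i)$, it is standard. Every
flip of a single spin can be carried out by a swap within one site. By
Lemma~\ref{lem:order}, no such flip decreases $\Phi$. By
Lemma~\ref{lem:board}$(i)$, the centers at the sites of the hubs $\sigma_v$ describe
a locally optimal cut of $G$. This cut can be read off in polynomial time.
\end{proof}

\begin{remark}
{\rm Suppose that each distance in the integer instance is rounded up to an integer
before it is raised to the power $q$. This changes the unscaled costs by only
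$O^*(\eta^2)$, so the proof is unaffected. With this convention, both problems are
PLS-complete for every $q$, including $q=1$.}
\end{remark}

\section{Long Sequences of Moves}\label{sec:long}

Theorem~\ref{thm:hard} rules out every polynomial-time algorithm, unless all of PLS
can be solved in polynomial time. For the swap heuristic itself, the construction
gives an unconditional bound.

\begin{theorem}\label{thm:long}
For every fixed integer $q\ge1$ there is a constant $c>0$ such that the following
holds, both for $k$-clustering and for facility location. For infinitely many $n$,
there is an instance with $n$ distinct points in $\mathbb Z^2$, of bit length
polynomial in $n$, and a solution from which every sequence of improving moves to a
local optimum has length at least $2^{n^c}$.
\end{theorem}
\begin{proof}
Michel and Scott~\cite[Section~2]{MS24} construct, for every $\ell\ge1$, a graph
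$G_\ell$ with $8\ell+4$ vertices and integer weights of absolute value at most
$2\cdot8^{\ell+1}$. They give a cut of $G_\ell$ from which the unique sequence of
improving flips to a locally optimal cut has length $\Omega(3^\ell)$.

These graphs are tie-free. Indeed, in their construction the absolute values of the
weights at a vertex are, up to a common factor, one of
\begin{gather*}
 (1),\quad(1,2),\quad(7,8),\quad(7,8,8,8),\quad(7,5,1),\quad(5,3,1),\quad(3,1,1),\\
 (p8^i,p8^i,1),\quad(8^i,1,1,1),\quad(7,1,1,1),
\end{gather*}
where $p\in\{1,3,5\}$ and $i\ge1$. In the last list, one entry exceeds the sum of
the others. Every other list has an odd sum. So no choice of signs makes the entries
of a list add up to zero.

Apply our construction to $G_\ell$. Extend the given cut as in
Lemma~\ref{lem:board}$(ii)$, and start from a standard set for this assignment. By
Lemma~\ref{lem:standard}$(ii)$, every improving move leads to a standard set and
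changes the state of at most one site. By Lemma~\ref{lem:order}, it does not increase
$\Phi$. Hence, by Lemma~\ref{lem:board}$(ii)$, the cut changes only by improving
flips. As in the proof of Theorem~\ref{thm:hard}, the final cut is locally optimal.
Thus there are $\Omega(3^\ell)$ moves, while the number of points and the bit length
are polynomial in~$\ell$.
\end{proof}

\section{Some Extensions and Limits}\label{sec:more}

The approximation schemes of~\cite{CKM19,FRS19} exchange up to $p$ centers at a
time. A local optimum for such moves is also a local optimum for single moves, and
for fixed $p$ there are only polynomially many moves. Theorem~\ref{thm:hard}
therefore has the following consequence.

\begin{corollary}
For every fixed $p\ge1$, Theorem~\ref{thm:hard} also holds when a move may remove up
to $p$ centers and add up to $p$ centers, keeping $|C|=k$ in the case of
$k$-clustering.
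\end{corollary}

Since the plane embeds in every higher-dimensional Euclidean space, our results hold
in every dimension $d\ge2$. The remaining dimension is easy.

\begin{observation}
For points in $\mathbb Z$, a global optimum of either problem can be found in
polynomial time.
\end{observation}

To see this, note that the points served by one center are consecutive in the sorted
order, and that all costs are integers. The standard dynamic program over prefixes of
this order and numbers of centers finds an optimal solution.

\begin{observation}
For even $q$, every sequence of improving swaps for $k$-clustering on $n$ points of
$\{0,\dots,X\}^2$ has length at most $n(2X^2)^{q/2}$.
\end{observation}

This holds because the cost is a nonnegative integer that never exceeds this bound.
So for discrete $k$-means, superpolynomially large coordinates are necessary in
Theorem~\ref{thm:long}. They are also necessary in Theorem~\ref{thm:hard}, unless all
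of PLS can be solved in polynomial time. Likewise $k$ must be unbounded, since there
are at most $n^k$ solutions.

\end{document}
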